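\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\pk}{\mathsf{pk}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\bit}{\mathrm{bit}}
\newcommand{\negl}{\mathrm{negl}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\epsilon}

\title{Computational Hardness of Private Learning without Obfuscation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can every concept class that is learnable in polynomial time also be learned in polynomial time under differential privacy? The known negative answers, by Bun and Zhandry and by Bun, Cohen, and Desai, rest on forms of encryption that have been built only from multilinear maps or from the assumptions behind general-purpose obfuscation. They leave open whether a single standard assumption is enough.

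We show that the decisional Diffie--Hellman assumption in bilinear groups (SXDH) is enough. Under this assumption alone, we construct a class that has no polynomial-time private PAC learner, although a polynomial-time online learner identifies the target after \emph{one} mistake. A variant with two mistakes remains hard even if privacy is demanded only on realizable databases. The proof compresses the fingerprinting attack of Bun, Nissim, and Stemmer against learning many concepts into an attack against learning one.
\end{abstract}

\section{Introduction}

A \emph{private learner} is a PAC learning algorithm~\cite{Valiant84} that satisfies differential privacy~\cite{DMNS06} with respect to its examples. Kasiviswanathan et al.~\cite{KLNRS11} showed that every finite class $C$ has a private learner that uses $O(\log|C|)$ examples. Privacy therefore costs at most a polynomial in sample complexity whenever concepts have short descriptions. Their learner can take exponential time, however, and they asked whether \emph{efficient} learnability is also preserved.

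\paragraph{Efficient private learning.}
For many classes it is. Statistical query learners can be made private~\cite{BDMN05}, and so can the learner for parities~\cite{KLNRS11}. Bun and Zhandry~\cite{BZ16} gave the first counterexample, a class of thresholds on encrypted numbers. Bun, Cohen, and Desai~\cite{BCD24} extended it to a class that is efficiently learnable in the more demanding mistake-bound model.

Both results need heavy cryptography. The first uses order-revealing encryption with ideal security, and the second uses a strengthening of it. Such schemes are known from multilinear maps~\cite{BLRSZZ15}, or from the assumptions that yield indistinguishability obfuscation. The latter combine a pairing assumption with further ones, such as learning parity with noise over large fields and pseudorandom generators of constant depth~\cite{JLS22}. To our knowledge, no separation for improper learners was known from any one standard assumption. This contrasts with private query release, whose hardness follows from one-way functions~\cite{KMUW18}.

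\paragraph{From many concepts to one.}
Our starting point is a result about sample complexity. Bun, Nissim, and Stemmer~\cite{BNS16} studied examples that carry $k$ labels, one for each of $k$ unknown concepts. Without privacy the extra labels come for free. With privacy they do not: if the labels of each example form a codeword of the Boneh--Shaw fingerprinting code~\cite{BS98}, then $k$ accurate hypotheses can be traced to one of the examples. This gives a lower bound of $\tilde\Omega(k^{1/3})$ examples for $k$ thresholds.

That bound is polynomial in the length of an example, and it concerns $k$ tasks. We will store exponentially many labels in a short key, and arrange for a single binary label to test them all. The same attack then defeats every polynomial-time learner.

\subsection{Our results}

The SXDH assumption says that the decisional Diffie--Hellman problem is hard in both source groups of an asymmetric pairing. We need it only against adversaries of polynomial size.

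\begin{theorem}[Informal]\label{thm:main}
There is a class $C$ of polynomial-time computable concepts with the following properties.
\begin{enumerate}
\item $C$ has a polynomial-time online learner that makes at most one mistake. It also has a polynomial-time PAC learner that uses $\lceil\ln(1/\beta)/\alpha\rceil$ examples.
\item Assuming SXDH, no polynomial-time PAC learner for $C$, proper or improper, is $(O(1),o(1/n))$-differentially private, where $n$ is its sample size.
\end{enumerate}
\end{theorem}

The two parts are Theorems~\ref{thm:upper} and~\ref{thm:lower}. Their proofs use no cryptographic result beyond the assumption itself.

\paragraph{Techniques.}
An example consists of a ciphertext and a set of key shares, and its label is the decryption of the ciphertext. The shares in one example do not suffice to decrypt. The shares in two examples with different ciphertexts always do. Hence a non-private learner only has to remember one positive example. A linear-algebraic check, which anyone can perform with the pairing, ensures that this works for every input string.

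For the lower bound, we view a key as a codeword with one position for each ciphertext. Under a genuine public key, all keys that pass the check give the same answers. We replace the public key by an indistinguishable one under which the answers can follow the columns of the Boneh--Shaw code. Comparing the hypothesis on two consecutive column types then reveals whether a particular example was present.

\medskip\noindent Three consequences are worth noting.

\paragraph{No efficient reduction for any mistake bound.}
A class is privately learnable exactly when it has a finite mistake bound~\cite{ABLMM22}. The class of~\cite{BCD24} has a polynomial mistake bound. It is thus consistent with their result that an efficient learner with $d$ mistakes can be made private in time $f(d)\cdot\poly(\lambda)$, where $\lambda$ is the size parameter. Theorem~\ref{thm:main} excludes this already for $d=1$.

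\paragraph{A sharp threshold for $\delta$.}
Running the non-private learner on a constant number of randomly chosen examples is $(0,O(1/n))$-private. So, at constant accuracy, the range of $\delta$ in our lower bound is optimal up to a constant factor.

\paragraph{Hardness on realizable data.}
Differential privacy is a guarantee for all databases, and our first attack uses databases that no concept explains. In Section~\ref{sec:realizable} we add zero-knowledge proofs, which also follow from SXDH. The resulting class has mistake bound two, and it is hard even for learners that protect only realizable databases.

\subsection{Related work}

The closest results are those of~\cite{BZ16,BCD24}. From~\cite{BZ16} we take the practice of placing the public parameters inside each example and, in Section~\ref{sec:realizable}, of attaching proofs of well-formedness. In the opposite direction, Bun~\cite{Bun20} used one-way functions to show that efficient private learning does not imply efficient online learning. Recent progress on the sample complexity of private learning~\cite{MY26,ST26}, a question highlighted in~\cite{NST26}, concerns a different resource. Our class needs very few examples if time is unlimited.

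Dwork et al.~\cite{DNRRV09} connected traitor tracing to the hardness of private query release, and Bun, Ullman, and Vadhan~\cite{BUV14} connected fingerprinting codes to its sample complexity. Tracing by disabling users one at a time is the basis of~\cite{BSW06}. Giving one hidden user a special key comes from the risky traitor tracing of Goyal et al.~\cite{GKRW18}, who used it to show that query release is hard under pairing assumptions. These results do not separate the two learning models. For that, a non-private learner must succeed on \emph{every} distribution, including those supported on malformed strings. At the same time, a test example must not contain enough information to decrypt itself.

Lemma~\ref{lem:hide} is a form of a standard argument for dual pairing vector spaces~\cite{OT10}, familiar from function-hiding inner product encryption~\cite{BJK15}. We include its proof. Selecting one key from each pair according to the bits of a string is an old device~\cite{DDN00}.

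\subsection{Table of results}

Each row describes a class with no efficient private PAC learner.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Reference & Assumption & Efficient non-private learner\\
\hline
\cite{BZ16} & strongly correct order-revealing encryption & PAC\\
\cite{BCD24} & those behind obfuscation & online, $\poly(\lambda)$ mistakes\\
\hline\hline
Thms.~\ref{thm:upper}, \ref{thm:lower} & SXDH & online, 1 mistake\\
Thm.~\ref{thm:realizable} (realizable data) & SXDH & online, 2 mistakes\\
\hline
\end{tabular}
\end{center}

\section{Preliminaries}

Throughout, $\lambda$ is the security parameter and $\negl$ denotes a function that is $\lambda^{-\omega(1)}$. Two distributions are \emph{indistinguishable}, written $\approx$, if every circuit of polynomial size has negligible advantage in telling them apart.

\subsection{Learners}

A concept class is a sequence $C=(C_\lambda)$ of sets of predicates on $X_\lambda=\{0,1\}^{\poly(\lambda)}$. Each concept has a description of polynomial length, from which it can be evaluated in polynomial time.

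\begin{definition}[PAC Learner]
An algorithm $\cA$ is an \emph{$(\alpha,\beta)$-PAC learner} for $C$ with sample complexity $n$ if the following holds for every $c\in C_\lambda$ and every distribution $\cD$ on $X_\lambda$. On $n$ independent examples $(x,c(x))$ with $x\sim\cD$, it outputs a circuit $h$ that, with probability at least $1-\beta$, satisfies $\Pr_{x\sim\cD}[h(x)\ne c(x)]\le\alpha$. It is \emph{efficient} if $n$ and its running time are polynomial in $\lambda$, $1/\alpha$, and $1/\beta$.
\end{definition}

An \emph{online learner}~\cite{Littlestone88} receives an arbitrary sequence of points. It predicts the label of each and is then told the true label. Its \emph{mistake bound} is the largest number of wrong predictions over all targets and sequences. It is efficient if it spends polynomial time per point. An efficient online learner with a polynomial mistake bound gives an efficient PAC learner by a standard conversion.

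\subsection{Differential privacy}

\begin{definition}[Differential Privacy~\cite{DMNS06}]
An algorithm $\cA$ is \emph{$(\eps,\delta)$-differentially private} if, whenever $S,S'\in(X_\lambda\times\{0,1\})^n$ differ in one entry, every set $F$ of outputs satisfies
\[\Pr[\cA(S)\in F]\le e^\eps\Pr[\cA(S')\in F]+\delta.\]
It is \emph{private on realizable databases} if this is required only when both $S$ and $S'$ are consistent with a concept in $C_\lambda$.
\end{definition}

\subsection{Bilinear groups}

A group generator outputs, on input $1^\lambda$, a description $\Gamma$ of groups $\G_1,\G_2,\G_T$ of prime order $p>2^\lambda$. The description includes generators $g_1,g_2$ and a bilinear map $e:\G_1\times\G_2\to\G_T$ such that $g_T=e(g_1,g_2)$ generates $\G_T$. Group elements have unique representations of $\ell=\poly(\lambda)$ bits. Membership, the group operations, and $e$ are computable in polynomial time.

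We write the groups additively and put $[a]_b=a g_b$ for $b\in\{1,2,T\}$, applied coordinatewise to vectors. For vectors $U$ over $\G_1$ and $K$ over $\G_2$, let $U\circ K=\sum_l e(U_l,K_l)$. Thus $[u]_1\circ[k]_2=[u\cdot k]_T$.

\begin{definition}[SXDH]
For both $b=1$ and $b=2$, and uniform $a,y,z\in\Z_p$,
\[(\Gamma,[a]_b,[y]_b,[ay]_b)\approx(\Gamma,[a]_b,[y]_b,[z]_b).\]
\end{definition}

By a hybrid argument, for every polynomial $N$ and independent uniform $y,a_j,z_j$,
\begin{equation}\label{eq:ddh}
\big(\Gamma,([a_j]_b,[ya_j]_b)_{j\le N}\big)\approx\big(\Gamma,([a_j]_b,[z_j]_b)_{j\le N}\big).
\end{equation}

\subsection{Hiding vectors in the exponent}

\begin{definition}[Layouts]\label{def:layout}
A \emph{layout} $L$ consists of two lists of vectors in $\Z_p^3$, the \emph{left} vectors $u_a$ and the \emph{right} vectors $k_b$. Its \emph{encoding} $\Enc(L)$ is obtained by choosing a uniform invertible matrix $M\in\Z_p^{5\times5}$ and independent uniform $\rho_a,\rho'_b\in\Z_p$, and listing $\Gamma$ together with all
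\[U_a=[M(u_a,\rho_a,0)]_1\qquad\text{and}\qquad K_b=[M^{-\top}(k_b,0,\rho'_b)]_2.\]
\end{definition}

Note that $U_a\circ K_b=[u_a\cdot k_b]_T$. Also, deleting entries from an encoding gives an encoding of the remaining vectors. The next lemma lets us change one side of a layout, provided the inner products stay the same.

\begin{lemma}\label{lem:hide}
Assume SXDH. Suppose an efficient sampler, given $\Gamma$, outputs layouts $L,L'$ of the same shape and with the same inner products $u_a\cdot k_b$. If they always have the same left vectors, or always have the same right vectors, then $\Enc(L)\approx\Enc(L')$.
\end{lemma}

\begin{proof}
Suppose the left vectors agree. Each difference $k'_b-k_b$ lies in the subspace of $\Z_p^3$ orthogonal to all the $u_a$. We compute a basis of this subspace and make the change along one basis vector at a time, in at most three steps. So we may assume $k'_b=k_b+c_bw$, where $w\cdot u_a=0$ for all $a$.

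Let $\bar w=(w,0,0)$ and let $e_5=(0,0,0,0,1)$. For uniform $y$, put $Q=I+y\bar we_5^\top$. Since $e_5\cdot\bar w=0$, the matrix $Q$ is invertible, and $Q^{-\top}=I-ye_5\bar w^\top$ fixes every $(u_a,\rho_a,0)$. Replacing $M$ by $MQ^{-\top}$ does not change its distribution. The replacement leaves each $U_a$ as it was and turns $K_b$ into
\[[M^{-\top}(k_b+y\rho'_bw,\,0,\,\rho'_b)]_2.\]
This element can be computed from $M,k_b,w$ and the pair $([\rho'_b]_2,[y\rho'_b]_2)$. By~\eqref{eq:ddh}, we may replace the scalars $y\rho'_b$ by independent uniform $z_b$. The same argument applies to $L'$. Finally, $(k_b+z_bw)_b$ and $(k'_b+z_bw)_b$ have the same distribution.

If the right vectors agree, exchange the two sides, using the fourth coordinate and the group $\G_1$.
\end{proof}

\section{A Class That Is Learnable with One Mistake}\label{sec:class}

Let $m=5\ell$. For $U\in\G_1^5$ and $j\in[m]$, let $\bit_j(U)$ be the $j$th bit of the representation of $U$. For $r\in\{0,1\}^\ell$ and $Z\in\G_T$, let $\phi_r(Z)$ be the inner product modulo $2$ of $r$ with the representation of $Z$.

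A \emph{public key} is a tuple
\[\pk=\big(\Gamma,\ r,\ A_1,\dots,A_4,\ B,\ (T_{j,\sigma})_{j\in[m],\sigma\in\{0,1\}}\big),\]
where $A_l\in\G_1^5$, $B\in\G_2^5$, and $T_{j,\sigma}\in\G_T^4$. For $K\in\G_2^5$, write $A(K)=(A_1\circ K,\dots,A_4\circ K)$. The pair $(\pk,K)$ is \emph{well formed} if $\Gamma$ is a possible output of the generator and
\begin{enumerate}
\item $A_1,\dots,A_4$ are linearly independent over $\Z_p$, $B\neq0$, and $A(B)=0$;
\item $T_{j,0}+T_{j,1}=A(K)$ for every $j$.
\end{enumerate}

A string $x$ is \emph{valid for $\pk$} if it encodes a tuple $(\pk,U,K_1,\dots,K_m)$ with $U\in\G_1^5$ and $K_j\in\G_2^5$ such that
\[U\circ B=0\qquad\text{and}\qquad A(K_j)=T_{j,\bit_j(U)}\ \text{ for all }j.\]
We call $U$ the \emph{ciphertext} of $x$ and the $K_j$ its \emph{shares}. Validity can be tested in polynomial time from $\pk$. We reserve one string $x_\bot$ that is valid for no public key.

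\begin{definition}[The Class $C$]
For each well-formed pair $(\pk,K)$, the class $C_\lambda$ contains the concept
\[c_{\pk,K}(x)=\begin{cases}\phi_r(U\circ K)&\text{if $x$ is valid for $\pk$ and has ciphertext $U$,}\\0&\text{otherwise.}\end{cases}\]
\end{definition}

\begin{theorem}\label{thm:upper}
The class $C$ has an efficient online learner with mistake bound $1$, and an efficient $(\alpha,\beta)$-PAC learner with sample complexity $\lceil\ln(1/\beta)/\alpha\rceil$.
\end{theorem}

Both learners are built from the following hypothesis. It is defined for any valid example $x'=(\pk,U',K'_1,\dots,K'_m)$ with label $y'$.

\begin{center}
\fbox{\begin{minipage}{0.88\textwidth}
\textbf{Hypothesis $h_{x',y'}$.} On input $x$:
\begin{enumerate}
\item If $x$ is not valid for $\pk$, output $0$. Otherwise write $x=(\pk,U,K_1,\dots,K_m)$.
\item If $U=U'$, output $y'$.
\item Let $j$ be the first index with $\bit_j(U)\neq\bit_j(U')$. Output $\phi_r\big(U\circ(K_j+K'_j)\big)$.
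\end{enumerate}
\end{minipage}}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $c=c_{\pk,K}$ be the target and suppose $c(x')=1$. Then $x'$ is valid for $\pk$. We claim that $h_{x',1}=c$ on the whole domain.

Steps 1 and 2 are correct by the definition of $c$. In Step 3, validity of $x$ and $x'$ gives
\[A(K_j+K'_j)=T_{j,0}+T_{j,1}=A(K).\]
The space $\{V\in\G_1^5:V\circ B=0\}$ has dimension four and contains the independent vectors $A_1,\dots,A_4$. So $U$ is a linear combination of them, and therefore $U\circ(K_j+K'_j)=U\circ K$. This proves the claim.

The online learner predicts $0$ until it errs on some $x'$, and uses $h_{x',1}$ from then on. The PAC learner outputs $h_{x',1}$ for a positive example $x'$ in its sample, or the constant $0$ if there is none. It can fail only if the positive examples have mass above $\alpha$ and the sample misses them. This has probability at most $(1-\alpha)^n\le\beta$.
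\end{proof}

\begin{remark}
A concept is determined by its public key, so distinct concepts have disjoint sets of positive examples. Statistically, $C$ behaves like the class of point functions. As in~\cite{BNS13}, one can privately release the public key shared by the positive examples using $O(\frac{1}{\alpha\eps}\log\frac1{\beta\delta})$ samples. Exhaustive search then recovers a suitable $K$.
\end{remark}

\section{A Lower Bound from Fingerprinting}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Assume SXDH. Let $\cA$ be an $(\alpha,\beta)$-PAC learner for $C$ that runs in time $\poly(\lambda)$ and has sample complexity $n=\poly(\lambda)$. Suppose $(1-\alpha)(1-\beta)\ge\frac12+\gamma$ with $\gamma\ge1/\poly(\lambda)$. If $\cA$ is $(\eps,\delta)$-differentially private with $\eps=O(\log\lambda)$, then
\[\delta\ge\frac{\gamma}{2n}-\negl(\lambda).\]
\end{theorem}

For example, with $\alpha=\beta=1/4$, no efficient learner achieves $\delta\le1/(50n)$ for all large $\lambda$.

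We first describe the attack informally. In the Boneh--Shaw code, a column of type $i$ gives one symbol to the first $i$ users and the other symbol to the rest. Here the users are the training examples and the columns are test ciphertexts. In a column of type $i$, the shares of the first $i$ examples are useless, and all other shares work.

On type $0$ the hypothesis is accurate, since such a column looks like an ordinary ciphertext. On type $n$ it can only guess, since it has no working shares except those of the test example itself. Its accuracy must therefore drop by about $\gamma/n$ between some types $i-1$ and $i$. These two types differ only for user $i$, so the drop disappears when that user is removed.

In~\cite{BNS16}, the corresponding argument needs the code to be \emph{compatible} with the class: each column must be a labeling by some concept. Our class admits only columns on which all users agree, and this is why it is easy to learn. Against an efficient learner, it is enough for the code to be indistinguishable from a compatible one.

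\subsection{The experiments}

A \emph{sharing} is a family $t$ of elements $t_*$ and $t_{j,\sigma}$ of $\Z_p$, for $j\in[m]$ and $\sigma\in\{0,1\}$, with $t_{j,0}+t_{j,1}=t_*$ for all $j$. In a \emph{random} sharing, $t_*,t_{1,0},\dots,t_{m,0}$ are independent and uniform.

Every experiment involves $n$ training examples and one or more test examples. It begins by encoding a layout with the following entries:
\begin{itemize}
\item on the left, $A_1,\dots,A_4$ and a ciphertext $U^f$ for each example $f$;
\item on the right, $B$, a secret key $K$, master shares $K_{j,\sigma}$, and shares $K^f_{j,\sigma}$ for each example $f$.
\end{itemize}
We call the right entries other than $B$ \emph{keys}. Each key has an index $\nu$, which is $*$ for $K$ and $(j,\sigma)$ for the others.

The encoding is then \emph{assembled} as follows. Choose $r$ uniformly and set $T_{j,\sigma}=A(K_{j,\sigma})$, which completes a public key $\pk$. Example $f$ and its label are
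\[x^f=\Big(\pk,\ U^f,\ \big(K^f_{j,\bit_j(U^f)}\big)_{j\in[m]}\Big),\qquad y^f=\phi_r(U^f\circ K).\]
The learner receives the database $S$ of labeled training examples, and its hypothesis is evaluated on the test examples. All of this is an efficient function of the encoding. Hence indistinguishable encodings give negligibly different outcomes.

For a random layout $L$ with one test example $f$, let $q(L)$ be the probability that $h=\cA(S)$ satisfies $h(x^f)=y^f$.

In all our layouts, $A_1$ has the vector $(1,0,0)$, and $A_4$ and $B$ have the zero vector. Each training ciphertext has the vector $(s,0,0)$. Every ciphertext, for training or testing, uses its own independent uniform $s$. The remaining vectors are given below, where $t,t'$ are independent random sharings and $y$ is uniform in $\Z_p\setminus\{0\}$.

\begin{center}
\begin{tabular}{|c|c|c|l|}
\hline
Layout & $A_2,\ A_3$ & Test ciphertext & Key with index $\nu$\\
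\hline
$R$ & $(0,1,0),\ (0,0,1)$ & $(s,0,0)$ & $(t_\nu,0,0)$\\
$H_1$ & $0,\ 0$ & $(s,0,0)$ & $(t_\nu,0,0)$\\
$H_2$ & $0,\ 0$ & $(s,0,0)$ & $(t_\nu,yt_\nu,0)$\\
$H_3$ & $0,\ 0$ & $(0,s,0)$ & $(t_\nu,yt_\nu,0)$\\
\hline
$L_i$ & $0,\ 0$ & $(0,s,0)$ & $(t_\nu,0,0)$ in training examples $1,\dots,i$\\
$(0\le i\le n)$ & & & $(t_\nu,t'_\nu,0)$ for all other keys\\
\hline
\end{tabular}
\end{center}

Layout $R$ is a genuine learning problem. In $L_i$, the test ciphertext is a column of type $i$.

\subsection{The first and last column types}

\begin{lemma}\label{lem:first}
$q(L_0)\ge\frac12+\gamma-\negl$.
\end{lemma}

\begin{proof}
Consider $R$. Except with probability $2/p$, the random coordinates that the encoding appends to $A_4$ and to $B$ are both nonzero. In that case $A_1,\dots,A_4$ are independent, $B\ne0$, and $A(B)=0$. We also have $T_{j,0}+T_{j,1}=A(K)$ because $t$ is a sharing. So $(\pk,K)$ is well formed.

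Every assembled example is valid, and its label is $c_{\pk,K}(x^f)$. Once we fix $\Gamma,M,t,\pk$ and $K$, the $n+1$ examples are independent and identically distributed. The guarantee of the learner gives
\[q(R)\ge(1-2/p)(1-\alpha)(1-\beta).\]
It remains to show that $\Enc(R)\approx\Enc(L_0)$. We do this in four steps.

\emph{From $R$ to $H_1$.} Only left vectors change, and only in their last two coordinates. All right vectors vanish there, so Lemma~\ref{lem:hide} applies.

\emph{From $H_1$ to $H_2$.} Only right vectors change, and only in their second coordinate. All left vectors vanish there, so the lemma applies again.

\emph{From $H_2$ to $H_3$.} Replace the test vector $(s,0,0)$ by $(0,s/y,0)$. Its inner product with a key of index $\nu$ is still $st_\nu$, so the lemma applies. The scalar $s/y$ is uniform and independent of everything else, so the resulting layout is distributed as $H_3$.

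\emph{From $H_3$ to $L_0$.} Take a challenge $([a_j]_2,[b_j]_2)_{0\le j\le m}$ for~\eqref{eq:ddh}. Implicitly set $t_*=a_0$, $t_{j,0}=a_j$, and $t_{j,1}=a_0-a_j$, and define $t'$ from the $b_j$ in the same way. We choose $M$, the left vectors, and the appended coordinates ourselves. The keys are linear in $t$ and $t'$, so we can compute the encoding in which they have the vectors $(t_\nu,t'_\nu,0)$. If $b_j=ya_j$ for all $j$, this is $\Enc(H_3)$, up to the probability $1/p$ that $y=0$. If the $b_j$ are uniform, it is $\Enc(L_0)$.
\end{proof}

\begin{lemma}\label{lem:last}
$q(L_n)\le\frac12+\negl$.
\end{lemma}

\begin{proof}
Let $f$ be the test example. Fix all random choices except $t'$, including the coins of the learner. The vectors of $A_1,\dots,A_4$ and of the training ciphertexts vanish in the last two coordinates. Hence $\pk$ and the training labels do not depend on $t'$. Neither do the training shares, by the definition of $L_n$. So $h$ is fixed, and so is $U^f$.

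The point $x^f$ depends on $t'$ only through the values $t'_{j,\bit_j(U^f)}$. These contain one share from each pair, so they are jointly independent of $t'_*$. The test label is $\phi_r([st'_*]_T)$. If $s\neq0$, then $Z=[st'_*]_T$ is uniform in $\G_T$ and independent of $h(x^f)$.

It follows that $q(L_n)\le\frac12+\frac1p+\E_r|b(r)|$, where $b(r)=\E_Z(-1)^{\phi_r(Z)}$. For independent uniform $Z,Z'$, we have $\E_r\,b(r)^2=\Pr[Z=Z']=1/p$. Thus $\E_r|b(r)|\le p^{-1/2}$.
\end{proof}

\subsection{Tracing an example}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemmas~\ref{lem:first} and~\ref{lem:last}, there is an index $i=i(\lambda)\in[n]$ with
\begin{equation}\label{eq:drop}
q(L_{i-1})-q(L_i)\ge\gamma/n-\negl.
\end{equation}
Put $\eta=\gamma/(2n)$ and $N=\lceil\lambda/\eta^2\rceil$. The \emph{tracing layout} $W$ is obtained from $L_i$ by two changes.
\begin{itemize}
\item The keys of training example $i$ have the vectors $(t_\nu,0,t'_\nu)$.
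\item There are $2N$ test examples. The first $N$, called \emph{on}, have ciphertext vectors $(0,s,s)$. The other $N$, called \emph{off}, have ciphertext vectors $(0,s,0)$. All of them have keys $(t_\nu,t'_\nu,0)$.
\end{itemize}
Assemble $\Enc(W)$ to get the database $S$ and the labeled test examples. Let $S'$ be $S$ with entry $i$ replaced by $(x_\bot,0)$. For a hypothesis $h$, let $g(h)$ be the fraction of on examples that it labels correctly, minus the fraction of off examples that it labels correctly. We compare $g(\cA(S))$ with $g(\cA(S'))$.

\paragraph{With example $i$.}
Delete from $W$ all test examples but one. Suppose first that the remaining one is on. We reach this layout from $L_{i-1}$ by two uses of Lemma~\ref{lem:hide}. First change the test vector from $(0,s,0)$ to $(0,s,s)$. This is allowed because every right vector of $L_{i-1}$ has third coordinate zero. Then change the keys of example $i$ from $(t_\nu,t'_\nu,0)$ to $(t_\nu,0,t'_\nu)$. This is allowed because the second and third coordinates of every left vector are now equal. So $\cA(S)$ is correct on each on example with probability $q(L_{i-1})\pm\negl$.

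Suppose next that the remaining test example is off. This layout differs from $L_i$ only in the third coordinates of the keys of example $i$, and every left vector has third coordinate zero. So $\cA(S)$ is correct on each off example with probability $q(L_i)\pm\negl$.

By~\eqref{eq:drop}, $\E[g(\cA(S))]\ge2\eta-\negl$. Since $g\le1$, we have $\E[g]\le\eta+\Pr[g\ge\eta]$. Therefore
\begin{equation}\label{eq:in}
\Pr[g(\cA(S))\ge\eta]\ge\eta-\negl.
\end{equation}

\paragraph{Without example $i$.}
The computation of $g(\cA(S'))$ never uses the keys of training example $i$, so we may delete them from $W$. Every remaining right vector has third coordinate zero. By Lemma~\ref{lem:hide}, we may now change all the on vectors from $(0,s,s)$ to $(0,s,0)$. Since $N$ is polynomial, this changes the probability that $g\ge\eta$ by a negligible amount.

In the new experiment, fix $\Gamma,M,t,t',\pk,K$ and the hypothesis. The $2N$ labeled test examples are then independent and identically distributed. So $g$ is an average of $N$ independent variables in $[-1,1]$ with mean zero. Hoeffding's inequality bounds the probability that $g\ge\eta$ by $e^{-N\eta^2/2}\le e^{-\lambda/2}$. Hence, in the original experiment,
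\begin{equation}\label{eq:out}
\Pr[g(\cA(S'))\ge\eta]\le\negl.
\end{equation}

\paragraph{Applying privacy.}
Fix $\Enc(W)$ and $r$. Then $S$ and $S'$ are fixed databases that differ in one entry, and $\{h:g(h)\ge\eta\}$ is a fixed set of outputs. Apply differential privacy and average over the fixed values. With~\eqref{eq:in} and~\eqref{eq:out}, this gives
\[\eta-\negl\le e^\eps\cdot\negl+\delta.\]
The theorem follows because $e^\eps$ is bounded by a polynomial.
\end{proof}

\section{Hardness on Realizable Databases}\label{sec:realizable}

The public key assembled from $W$ is not well formed, so the attack above relies on privacy for databases that are not realizable. We now define a class for which the tracing databases are realizable.

\begin{theorem}\label{thm:realizable}
Assume SXDH. There is a class $C'$ that has an efficient online learner with mistake bound $2$, and for which Theorem~\ref{thm:lower} holds even if $\cA$ is private only on realizable databases.
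\end{theorem}

We use two tools. The first is a perfectly binding, computationally hiding commitment. For a bit $v$ one can take $([a]_1,[b]_1,[ab+v]_1)$ with uniform $a,b$. The second is the following result.

\begin{theorem}[\cite{GOS12,GS12}]\label{thm:nizk}
Assuming SXDH, every NP relation has a non-interactive proof system in the common reference string model with these properties.
\begin{enumerate}
\item Honest proofs of true statements are always accepted.
\item Under any honestly generated reference string, no false statement has an accepted proof.
\item An efficient simulator can generate a reference string with a trapdoor, and can then produce each proof from the trapdoor and the statement alone. For polynomially many adaptively chosen true statements, the simulated string and proofs are indistinguishable from honest ones.
\end{enumerate}
\end{theorem}

A concept of $C'$ has a secret $(M,t,t')$, where $M\in\Z_p^{5\times5}$ is invertible and $t,t'$ are sharings. Its public key $\pk$ consists of $\Gamma$, $r$, an honest reference string, and a commitment to the secret.

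An example is now a tuple $(\pk,U,K_1,\dots,K_m,\pi)$. Write $\nu_j=(j,\bit_j(U))$. The example is \emph{valid} if $\pi$ is an accepted proof of the following NP statement. The commitment opens to a secret $(M,t,t')$ for which
\[U=[M(u,\rho,0)]_1\qquad\text{and}\qquad K_j=[M^{-\top}(k_j,0,\rho_j)]_2\quad(j\in[m])\]
for some $u,k_j\in\Z_p^3$ and $\rho,\rho_j\in\Z_p$, and at least one of these conditions holds:
\begin{enumerate}
\item[(a)] $u$ has the form $(s,0,0)$, and each $k_j$ has first coordinate $t_{\nu_j}$;
\item[(b)] $k_j=(t_{\nu_j},t'_{\nu_j},0)$ for every $j$.
\end{enumerate}
Let $K=[M^{-\top}(t_*,t'_*,0,0,0)]_2$. The concept labels a valid example by $\phi_r(U\circ K)$, and labels all other strings $0$.

\begin{proof}[Proof of Theorem~\ref{thm:realizable}]
\emph{The online learner.} Define $h_{x',y'}$ as in Section~\ref{sec:class}, with the new notion of validity. By soundness and binding, every valid example satisfies (a) or (b) with respect to the target's secret. Let $x'$ be valid with true label $y'$. Steps 1 and 2 of $h_{x',y'}$ are always correct.

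Consider a valid $x$ that reaches Step 3. Under either condition, the first coordinate of $k_j+k'_j$ is $t_*$. So the prediction is correct if $x$ satisfies (a). It is also correct if both $x$ and $x'$ satisfy (b), since then $k_j+k'_j=(t_*,t'_*,0)$.

The learner starts with the constant $0$. After each mistake on $(x',y')$ it switches to $h_{x',y'}$. The first mistake is on a positive example, which is valid and reveals $\pk$. A second mistake can occur only on a valid example that violates (a), and so satisfies (b). After that, every prediction is correct.

\emph{The lower bound.} We reuse the layouts of Section~\ref{sec:lower}, ignoring the entries $A_l$, $B$, and $K_{j,\sigma}$. Ciphertexts, shares, and labels are assembled as before. There are two ways to complete the public key and the examples.
\begin{itemize}
\item A \emph{simulated} assembly uses a simulated reference string, a commitment to zeros, and simulated proofs. It is an efficient function of the encoding.
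\item An \emph{honest} assembly uses an honest reference string, a commitment to $(M,t,t')$, and honest proofs. We use it only for $H_1$, with an independent random $t'$, and for $W$.
\end{itemize}
In $H_1$ every example satisfies (a). In $W$ the training examples satisfy (a) and the test examples satisfy (b). So the honest assembly is defined in both cases, and the assembled labels agree with the committed concept. It is also indistinguishable from the simulated assembly. To see this, first simulate the proofs using Theorem~\ref{thm:nizk}, and then replace the commitment using its hiding property.

The honest assembly of $H_1$ is a genuine learning problem for $C'$. Hence $q(H_1)\ge\frac12+\gamma-\negl$ under the simulated assembly. From here, the remaining steps of Lemma~\ref{lem:first}, the proof of Lemma~\ref{lem:last}, and the derivations of~\eqref{eq:in} and~\eqref{eq:out} all hold for the simulated assembly, with the trapdoor included among the fixed values. Indeed, each simulated proof is computed from the trapdoor, fresh coins, and the rest of its own example. It adds no further dependence on $t'$ and no dependence between test examples.

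Inequalities~\eqref{eq:in} and~\eqref{eq:out} concern efficiently testable events, so they transfer to the honest assembly of $W$. There, both $S$ and $S'$ are consistent with the committed concept. Privacy on realizable databases is therefore enough for the last step in the proof of Theorem~\ref{thm:lower}.
\end{proof}

\paragraph{Discussion.}
We have not reduced the assumption to one-way functions. For query release, it is enough to use a scheme that is secure when very few ciphertexts are seen~\cite{KMUW18}. A learner, by contrast, sees many keys and many ciphertexts, and the pairing is what lets us hide both. Whether one-way functions suffice for the separation remains open. It would also be interesting to find an analogue of our class based on lattices, which could extend the lower bound to quantum learners.

\end{document}
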